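\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the existence of closed biconservative surfaces in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montaldo and P\'ampano showed that the round 3-sphere contains a discrete biparametric family of closed biconservative surfaces with non-constant mean curvature, and that no such surface is embedded. We give a short, self-contained proof of this theorem, including the uniqueness of the examples. The problem is governed by the angle through which the profile curve turns in one period of its curvature. We write this angle as $\pi$ plus an integral over a fixed half-line, whose integrand is a monotone function of the parameter.
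\end{abstract}

\maketitle

\section{Introduction}

Consider a surface immersed in a 3-dimensional space form of curvature $\rho$, with unit normal $\eta$, shape operator $S_\eta$ and mean curvature $H=\frac12\trace S_\eta$. The surface is \emph{biconservative} when
\begin{equation}\label{bicons}
S_\eta(\grad H)=-H\grad H\,.
\end{equation}
This equation does not depend on the sign of $\eta$, and it expresses that the stress-energy tensor of the bienergy is divergence-free. It holds trivially for constant mean curvature (CMC), so the interest lies in the \emph{non-CMC} surfaces, on which $|H|$ is not constant. All our surfaces are smooth and connected, and \emph{closed} means compact without boundary.

Caddeo, Montaldo, Oniciuc and Piu \cite{CMOP} found that, where $\grad H\neq0$, a biconservative surface is locally rotational. The complete simply connected non-CMC examples were determined by Nistor and Oniciuc \cite{NO}, and the existence of closed ones was settled by Montaldo and P\'ampano \cite{MP}. We reprove the latter result in the following form.

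\begin{thm}\label{main}
In the round 3-sphere $\Sph^3(\rho)$ the following statements hold.
\begin{enumerate}
\item[(i)] For all coprime positive integers $m,n$ with $m<2n<\sqrt2\,m$ there is an immersed non-CMC biconservative rotational torus $T_{m,n}$, whose profile curve closes after $m$ periods of its curvature and $n$ turns around the pole. Different pairs give non-congruent tori.
\item[(ii)] Up to an isometry of $\Sph^3(\rho)$, every closed non-CMC biconservative surface is a finite covering of some $T_{m,n}$.
\item[(iii)] No closed non-CMC biconservative surface is embedded.
\end{enumerate}
\end{thm}

Parts (i) and (iii) contain Theorem 1.3 of \cite{MP}. Part (ii) is known as well, see \cite{MP,NO} and \cite[Theorem F]{MORS}.

The difficulty is to control the angle $I$ swept by the profile curve in one period. This is a hyperelliptic integral between two moving branch points, and one wants to show that it decreases from $\sqrt2\,\pi$ to $\pi$. In \cite{MP}, the integral is reached through a variational problem for the profile curve, and it is studied with a system of contours around the singularities of the integrand. Monotonicity is the delicate point, because differentiating the real integrand creates non-integrable singularities at both endpoints. The construction was extended to hypersurfaces in \cite{MOP}. Recently, Montaldo, Oniciuc, Ratto and Siffert \cite{MORS} rederived these results by viewing the profile curves as geodesics of a conformal metric. They obtain monotonicity by recognising this metric as one of Otsuki's and quoting his theorem \cite{Otsuki}.

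Our proof needs neither the variational problem nor Otsuki's theorem. For a suitable parameter $a$, one application of Cauchy's theorem in a quadrant gives
\begin{equation}\label{formula}
I(a)=\pi-\im\int_0^\infty\frac{3\,dv}{(1+iv^3)\sqrt{a(1+iv^3)+i/v}}\,.
\end{equation}
The limit $\pi$ at infinity is now visible. Moreover, differentiation in $a$ cancels the factor $1+iv^3$ and leaves the power $-3/2$ of a number in the first quadrant, whose imaginary part is negative. This is the whole proof of monotonicity.

Complex integration, with $\pi$ arising from a residue, already appears in \cite{MP}. The idea of finding the sign of the derivative of a period by moving a contour was used by Andrews and Li \cite{AL} for the elliptic integral of rotational CMC tori. To our knowledge, the choice of the imaginary axis and formula \eqref{formula} are new. The geometric part, \S\S 2--3, is known in substance \cite{CMOP,MP,NO}. We include a brief derivation, so that the paper relies only on textbook results.

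\section{Rotational Biconservative Surfaces}

Since \eqref{bicons} is invariant under homotheties, we take $\rho=1$ and regard $\Sph^3$ as the unit sphere of $\C^2$. For $a>0$, let
\[
F_a(u)=a(1-u^3)-\frac1u\,.
\]
On $(0,\infty)$ this function is strictly concave and tends to $-\infty$ at both ends. The maximum of $u(1-u^3)$ is attained only at $u_*$ and equals $1/a_*$, where
\[
u_*=4^{-1/3},\qquad a_*=4^{4/3}/3\,.
\]
Hence, $F_a$ is positive somewhere on $(0,\infty)$ if and only if $a>a_*$. In that case it has exactly two positive zeros $\beta<\alpha<1$, and both are simple.

Fix $a>a_*$ and consider the following equation for $r(s)>0$, together with a level of its energy integral:
\begin{equation}\label{ode}
r''=\frac{1}{3a}\,r^{-5/3}-r\,,\qquad a\,(r')^2=F_a(r^{2/3})\,.
\end{equation}
This is an oscillation between two simple turning points. Thus, up to translations of $s$, there is a unique solution. It is periodic, with least period $\varrho$, and $r'$, $r''$ never vanish simultaneously. We normalise it to be even, so that it decreases from $\alpha^{3/2}$ to $\beta^{3/2}$ on $[0,\varrho/2]$.

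Put $y=a^{-1/2}r^{-1/3}$, so that the second equation in \eqref{ode} reads $(r')^2+r^2+y^2=1$. Define $X_a:\R^2\to\Sph^3$ by
\begin{equation}\label{model}
X_a(s,t)=\left(r\,e^{it},\,\sqrt{1-r^2}\,e^{i\psi}\right),\qquad \psi(s)=\int_0^s\frac{y}{1-r^2}\,ds\,.
\end{equation}
The \emph{profile curve} is $s\mapsto X_a(s,0)$, and $\psi$ is its angle around the \emph{pole} $(1,0)$.

\begin{prop}\label{examples}
The map $X_a$ is a non-CMC biconservative immersion. Its metric and shape operator are
\begin{equation}\label{forms}
g=ds^2+r^2dt^2,\qquad S_\eta\partial_s=-H\partial_s\,,\qquad S_\eta\partial_t=3H\partial_t\,,\qquad H=\frac{r^{-4/3}}{3\sqrt a}\,.
\end{equation}
\end{prop}

\begin{proof}
By $(r')^2+r^2+y^2=1$, the vectors
\[
X_a\,,\quad \frac{\partial_tX_a}{r}=(ie^{it},0)\,,\quad
\partial_sX_a=\Big(r'e^{it},\frac{iy-rr'}{\sqrt{1-r^2}}\,e^{i\psi}\Big),\quad
\eta=\Big(-ye^{it},\frac{ry+ir'}{\sqrt{1-r^2}}\,e^{i\psi}\Big)
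\]
are orthonormal in $\R^4$. This gives the metric and a unit normal. Since $\partial_t\eta=-(y/r)\,\partial_tX_a$, the direction $\partial_t$ is principal, with curvature $y/r$. Then $\partial_s$ is principal too, say $\partial_s\eta=-\kappa_1\partial_sX_a$. The first component gives $\kappa_1r'=y'=-yr'/(3r)$, and $r'$ has isolated zeros, so $\kappa_1=-y/(3r)$. This proves \eqref{forms}. Finally, $H$ is a non-constant function of $s$ alone, and \eqref{bicons} follows.
\end{proof}

In particular, the profile curve has curvature $H$, whose least period is $\varrho$. Set $I(a)=\psi(\varrho)$. The function $\psi$ is odd and increasing, and
\begin{equation}\label{psi}
\psi(\varrho/2)=I(a)/2\,,\qquad \psi(s+\varrho)=\psi(s)+I(a)\,.
\end{equation}
Consequently, $X_a$ is invariant under the group of translations
\[
\Gamma_a=\{(k\varrho,2\pi l)\,;\ k,l\in\Z,\ kI(a)\in2\pi\Z\}\,.
\]
On a half period, substitute $r=u^{3/2}$. Then $y\,dr=\frac{3}{2\sqrt a}\,du$ and $|r'|=\sqrt{F_a(u)/a}$, so
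\begin{equation}\label{period}
I(a)=\int_\beta^\alpha\frac{3\,du}{(1-u^3)\sqrt{F_a(u)}}\,.
\end{equation}

\section{Characterisation of Complete Non-CMC Biconservative Surfaces}

We now check that there are no other complete examples. No symmetry is assumed, and open pieces of constant mean curvature are not excluded in advance.

\begin{prop}\label{classification}
Let $\varphi:M\to\Sph^3$ be a complete non-CMC biconservative surface. Then, up to an isometry of $\Sph^3$, there are $a>a_*$ and a subgroup $\Gamma\subset\Gamma_a$ such that $M=\R^2/\Gamma$ and $\varphi$ is induced by $X_a$.
\end{prop}

\begin{proof}
We work on the universal covering $\widetilde M$, where $\eta$ is globally defined. Let $W$ be the open set of points having a neighbourhood in which $H$ has no zeros and $\{\grad H\neq0\}$ is dense. It contains $\{\grad H^2\neq0\}$, so it is not empty. Let $U$ be a component of $W$, and choose $\eta$ so that $H>0$ on $U$.

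By \eqref{bicons} and continuity, the principal curvatures on $U$ are $-H$ and $3H$. If $e_1,e_2$ is a corresponding local orthonormal frame, then $e_2H=0$. Write $w=H^{-3/4}$ and denote derivatives along $e_1$ by a prime. The Codazzi equation $(\nabla_{e_1}S_\eta)e_2=(\nabla_{e_2}S_\eta)e_1$ reads
\[
3H'e_2+4H\,\nabla_{e_1}e_2=-4H\,\nabla_{e_2}e_1\,.
\]
Its two components give $\nabla_{e_1}e_2=0$ and $\nabla_{e_2}e_1=(w'/w)\,e_2$. Hence $\nabla_{e_1}e_1=0$ and $[e_1,we_2]=0$. In local coordinates with these two commuting fields as coordinate fields, $w=w(s)$ and the metric is $ds^2+w^2dt^2$. The Gauss equation becomes
\begin{equation}\label{gauss}
w''=(3H^2-1)\,w=3w^{-5/3}-w\,.
\end{equation}
It follows that $E=(w')^2+w^2+9w^{-2/3}$ is constant on $U$. With $a=E^{4/3}/9$, the function $r=w/\sqrt E=(3\sqrt a\,H)^{-3/4}$ satisfies \eqref{ode}. Since $r'\not\equiv0$, we have $a>a_*$.

We claim that $U=\widetilde M$. By \S 2, on $U$ we have $r<1$ and $|r'|+|r''|\geq c$ for a constant $c>0$, where $r''=\Hess r(e_1,e_1)$. Let $p$ be in the closure of $U$. The first inequality gives $H(p)>0$, so $r=(3\sqrt a\,H)^{-3/4}$ is smooth near $p$. By the second one, $\grad r$ and $\Hess r$ do not both vanish at $p$, nor at nearby points. Thus $\grad H$ vanishes on no open set near $p$. This means that $p\in W$, hence $p\in U$, and the claim follows by connectedness.

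As $\widetilde M$ is simply connected, $e_1$ and $re_2$ are now global commuting vector fields. They are bounded, hence complete. After a translation of $s$, their flows define a local isometry $(\R^2,ds^2+r^2dt^2)\to\widetilde M$, with $r(s)$ as in \S 2. The domain is complete, so this map is a covering and therefore a diffeomorphism. In these coordinates $\varphi$ has the metric and shape operator \eqref{forms}. By the fundamental theorem of surfaces, it agrees with $X_a$ up to an isometry of $\Sph^3$.

Finally, let $(s,t)\mapsto(\tilde s,\tilde t)$ be a deck transformation. It preserves $X_a$, so $r(\tilde s)=r(s)$, while $\tilde t-t$ and $\psi(\tilde s)-\psi(s)$ take values in $2\pi\Z$ and are therefore constant. Since $\psi'$ is a positive function of $r$, differentiation gives $d\tilde s=ds$. Thus $\tilde s-s$ is a period of $r$, and by \eqref{psi} the transformation belongs to $\Gamma_a$.
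\end{proof}

\begin{rem}
With $w=\kappa^{-3/4}$, equation \eqref{gauss} is the Euler-Lagrange equation of the energy $\int\kappa^{1/4}$ used in \cite{MP}. The parameter $d$ of that paper equals $E/16$, and the angle $I$ is the same as ours.
\end{rem}

\section{Closed Non-CMC Biconservative Surfaces of the 3-Sphere}

It remains to know the values of $I$. They are given by the next lemma, which corresponds to Lemma 5.5 of \cite{MP} and is proved in \S 5.

\begin{lem}\label{key}
The function $I$ is a strictly decreasing bijection from $(a_*,\infty)$ onto $(\pi,\sqrt2\,\pi)$.
\end{lem}

\subsection{Proof of Theorem \ref{main}}

(i) The inequalities $m<2n<\sqrt2\,m$ say that $2\pi n/m\in(\pi,\sqrt2\,\pi)$. By Lemma \ref{key}, there is exactly one $a>a_*$ with $I(a)=2\pi n/m$. Then $\Gamma_a=m\varrho\,\Z\times2\pi\Z$ and $\psi(m\varrho)=2\pi n$. By Proposition \ref{examples}, $X_a$ induces the required immersion of the torus $T_{m,n}=\R^2/\Gamma_a$. Different pairs give different values of $a$. The minimum of $H$ is $1/(3\sqrt a\,\alpha^2)$, which strictly decreases with $a$ because $\alpha$ increases. So the tori are pairwise non-congruent.

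(ii) Let $M=\R^2/\Gamma$ be closed, with $\Gamma\subset\Gamma_a$ as in Proposition \ref{classification}. Then $\Gamma$ has rank two, so it contains an element with $k\neq0$. Hence $I(a)=2\pi n/m$ for some coprime positive integers, and $m<2n<\sqrt2\,m$ by Lemma \ref{key}. The projection $M\to\R^2/\Gamma_a=T_{m,n}$ is a finite covering.

(iii) Let $M=\R^2/\Gamma$ be as above. By \eqref{psi} and Lemma \ref{key}, $\psi(\varrho/2)<\pi<\psi(\varrho)$, so $\psi(s_o)=\pi$ for some $s_o\in(\varrho/2,\varrho)$. Since $r$ is even and $\psi$ is odd,
\[
X_a(s_o,0)=X_a(-s_o,0)\,.
\]
But $2s_o$ is not a multiple of $\varrho$, so $(s_o,0)$ and $(-s_o,0)$ represent different points of $M$. The immersion is therefore not injective. \hfill$\square$

\section{Proof of Lemma \ref{key}}

Square roots and fractional powers of complex numbers denote principal branches.

\subsection{Part (i): formula \eqref{formula}}

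Fix $a>a_*$, write $F=F_a$, and let $D=\{z\in\C\,;\ \re z>0,\ \im z>0\}$.

First, $F$ takes no value in $(-\infty,0]$ on $D$. Indeed, for $\lambda\geq0$ the equation $F(z)=-\lambda$ is equivalent to
\[
az^4-(a+\lambda)z+1=0\,.
\]
This real quartic has two distinct positive roots, since $F+\lambda$ is positive on $(\beta,\alpha)$ and tends to $-\infty$ at both ends of $(0,\infty)$. If it had a root $z\in D$, the fourth root would be $\bar z$, and the sum of the roots would be positive. However, this sum is zero. Consequently,
\[
f(z)=\frac{3}{(1-z^3)\sqrt{F(z)}}
\]
is holomorphic in $D$.

Next, $f$ extends continuously to $\overline D\setminus\{0,\beta,\alpha,1\}$, with the following boundary values.
\begin{itemize}
\item On the imaginary axis, $F(iv)=a(1+iv^3)+i/v$ has positive real part, and $f(iv)$ is the integrand of \eqref{formula}.
\item On $(\beta,\alpha)$ we have $F>0$, and $f$ is the integrand of \eqref{period}.
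\item On $(0,\beta)$ and $(\alpha,\infty)$ we have $F<0$, with $F'>0$ and $F'<0$, respectively. Just above these intervals $\im F$ has the sign of $F'$, so $\sqrt F$ tends to $i\sqrt{-F}$ and $-i\sqrt{-F}$, respectively. In both cases $f$ is purely imaginary.
\end{itemize}
Since $1>\alpha$ and $F(1)=-1$, the last item also gives
\[
f(z)=\frac{-i}{z-1}+O(1)\qquad\text{as } z\to1\,.
\]

Apply Cauchy's theorem to $D\cap\{|z|<R\}$, with discs of radius $\epsilon$ around $0,\beta,\alpha,1$ removed. Take real parts, and let $\epsilon\to0$ and $R\to\infty$. The large arc contributes nothing, because $|f|=O(R^{-9/2})$ there. Neither do the arcs around $0,\beta,\alpha$, on which $|f|=O(\epsilon^{-1/2})$. The clockwise half-circle around $1$ contributes $(-\pi i)(-i)=-\pi$, and the real axis contributes $I(a)$. Therefore,
\[
I(a)-\pi=\re\int_0^\infty f(iv)\,i\,dv=-\im\int_0^\infty f(iv)\,dv\,,
\]
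which is \eqref{formula}.

\subsection{Part (ii): monotonicity and the limit at infinity}

We have $|F_a(iv)|\geq a\,|1+iv^3|$. Hence, the integrand of \eqref{formula} is bounded in modulus by $3a^{-1/2}|1+iv^3|^{-3/2}$, and $I(a)\to\pi$ as $a\to\infty$.

The derivative of that integrand with respect to $a$ is $-\frac32F_a(iv)^{-3/2}$, which is bounded in modulus by $\frac32a^{-3/2}|1+iv^3|^{-3/2}$. So we may differentiate under the integral sign:
\[
I'(a)=\frac32\int_0^\infty\im\left[\Big(a+i\big(av^3+1/v\big)\Big)^{-3/2}\right]dv\,.
\]
The number $a+i(av^3+1/v)$ has argument in $(0,\pi/2)$. Its power $-3/2$ has argument in $(-3\pi/4,0)$, and thus negative imaginary part. We conclude that $I'(a)<0$.

\subsection{Part (iii): the limit at $a_*$}

This is the usual limit of small oscillations (compare \cite[Lemma 4.1]{Perdomo}). For $u\in(\beta,\alpha)$, the error formula for linear interpolation gives a point $\xi\in(\beta,\alpha)$ such that
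\[
F_a(u)=-\tfrac12F_a''(\xi)\,(u-\beta)(\alpha-u)=(3a\xi+\xi^{-3})\,(u-\beta)(\alpha-u)\,.
\]
As $a\to a_*$, both $\alpha$ and $\beta$ tend to $u_*$. Hence $3a\xi+\xi^{-3}\to8$ and $3/(1-u^3)\to4$, uniformly for $u\in(\beta,\alpha)$. Since $\int_\beta^\alpha du/\sqrt{(u-\beta)(\alpha-u)}=\pi$, formula \eqref{period} yields
\[
\lim_{a\to a_*}I(a)=\frac{4}{\sqrt8}\,\pi=\sqrt2\,\pi\,.
\]
Together with part (ii), this proves Lemma \ref{key}. \hfill$\square$

\end{document}
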